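\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ci{\mathrm{i}}
\def\ud{\mathrm{d}}
\def\Tr{\mathrm{Tr}}
\def\HS{\mathrm{HS}}
\def\Vol{\mathrm{Vol}}
\newcommand{\ee}{\mathrm{e}}

\begin{document}

\centerline{\LARGE Wavefunctions and Green's functions}
\vspace{0.3cm}
\centerline{\LARGE from a small fraction of the Heisenberg time}
\vspace{1.5cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
\vspace{0.5cm}

We express energy levels, wavefunctions, Green's functions and expectation values through a determinant whose elements describe the propagation between $K$ points for times up to $T$. We prove that the points can be chosen so that the errors are bounded by $\exp(-\pi KT/T_H)$ times a factor that depends algebraically on level counts and spacings. Here $T_H$ is the Heisenberg time of the energy window. The result holds for integrable, mixed and chaotic systems alike. It replaces the usual cut-off $T_H/2$ by an arbitrarily small fraction of $T_H$, with a number of points that does not depend on $\hbar$. We show that the constant $\pi$ in the exponent cannot be improved. For the Laplacian on a closed manifold, a polynomial number of geodesics of bounded length gives the states to any algebraic order.

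\vspace{1cm}
\noindent PACS numbers: \\
03.65.Sq ~ Semiclassical theories and applications. \\
05.45.Mt ~ Semiclassical chaos (``quantum chaos'').

\clearpage

\section{Introduction}

Individual quantum states are hard to describe semiclassically, because it takes a long time to tell neighbouring levels apart. The relevant scale is the Heisenberg time $T_H=2\pi\hbar\bar d\propto\hbar^{1-D}$, where $\bar d$ is the mean density of states and $D$ the dimension. In a chaotic system the number of trajectories up to this time is exponentially large. The resummation of spectral determinants by Berry and Keating brings the required time down to $T_H/2$ \cite{BK90,BK92}. Resummed formulas for wavefunctions were found by Agam and Fishman \cite{AF93} and by Fredholm methods \cite{FGP96}. Sieber \cite{Sie07} wrote wavefunctions, Green's functions and expectation values in terms of perturbed spectral determinants, and arrived at sums over composite trajectories that are cut off at $T_H/2$. His formulas come without error estimates, and he left open how to treat mixed systems and integrable systems with $D>1$.

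It has long been understood that shorter times can be enough if one keeps a whole matrix of amplitudes. Surface of section methods \cite{Bog92,DS92} and the method of short periodic orbits \cite{Ver00} are examples. In filter diagonalization a $K\times K$ matrix of cross-correlations is expected to shorten the signal by a factor $K$ \cite{WN95,NNKM97}, and this has been applied to periodic orbit sums \cite{MWMW99}. The work closest to ours is that of Kaplan \cite{Kap05}. He found that in chaotic systems the correlations of $K$ wave packets up to time $T$ resolve individual states, with an accuracy that scales exponentially with $KT/T_H$. These findings rely on generic overlaps between initial states and eigenstates, and on numerical evidence. Rigorous bounds for related methods are available \cite{SCR25,ZD26}, but they take the initial states as given and depend on their overlaps with the eigenstates.

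In this article we show that no assumption on the eigenstates is needed, and we determine the optimal rate. From the propagator between $K$ points at times $|t|\le T$ we build a $K\times K$ determinant. Its zeros give the levels, and its derivatives give wavefunctions, Green's functions and expectation values. We prove that the points can always be chosen so that the errors are at most
\begin{equation}\label{intro}
\text{(algebraic factor)}\times\exp\left(-\pi\,\frac{KT}{T_H}\right).
\end{equation}
Here $T_H$ is defined by the actual number of levels in an energy window. The prefactor depends only on the positions of the levels, and it is a power of $K$ if they do not cluster. Hence any cut-off $T=\delta\,T_H$ is sufficient. We also exhibit a system in which no choice of points gives a better exponent than (\ref{intro}).

Section~2 introduces the truncated propagators and section~3 the determinant. The points are chosen in section~4. Wavefunctions, Green's functions and expectation values are treated in section~5. In section~6 the exact propagator is replaced by classical trajectories, section~7 proves that the exponent is optimal, and section~8 discusses the results.

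\section{Truncated propagators}

Let $H$ be self-adjoint on $L^2(X)$, where the configuration space $X$ carries a $\sigma$-finite measure $\ud q$. We assume that $H$ has an orthonormal basis of eigenfunctions $\psi_n$ with levels $E_n$, and that $\sum_n(1+|E_n|)^{-p}<\infty$ for some $p$. Then $\sum_n(1+|E_n|)^{-p}|\psi_n(q)|^2$ is finite for almost all $q$, and only such points are used. For rapidly decreasing $\chi$ the vector $\chi(H)|q\rangle=\sum_n\chi(E_n)\overline{\psi_n(q)}\,\psi_n$ lies in $L^2(X)$.

We fix a time $T$ and a window $[E_0-w,E_0+w]$ whose centre is not a level. Let $K\ge1$ be the number of levels in the window, counted with multiplicity. The Heisenberg time of the window and our large parameter are
\begin{equation}\label{beta}
T_H=2\pi\hbar\,\frac{K}{2w}\,,\qquad \beta=\frac{wT}{\hbar}=\pi\,\frac{KT}{T_H}\,,
\end{equation}
and we assume $\beta\ge2$. Energies are measured in units of $w$,
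\begin{equation}
h=\frac{H-E_0}{w}\,,\qquad y_n=\frac{E_n-E_0}{w}\,,\qquad z=\frac{E-E_0}{w}\,.
\end{equation}
We put $a=\min_n|y_n|\le1$ and $b=(2\beta)^{-1/2}\le1/2$. The states to be computed are those with $|y_n|<b$.

Let $s(y)$ be the Fourier transform of a fixed smooth even probability density on $[-1,1]$ that vanishes to all orders at $\pm1$. Our filter is a smoothed Dolph--Chebyshev window \cite{Dol46},
\begin{equation}\label{filter}
f(y)=s(y)\,\frac{\cos\big(\kappa\sqrt{y^2-1}\,\big)}{\cosh\kappa}\,,\qquad\kappa=\frac\beta2-1\,.
\end{equation}
It is entire of exponential type at most $\beta/2$. On the real axis $|f|\le|s|$, and $f>0$ on $[-1,1]$. Moreover
\begin{equation}\label{fbounds}
f(y)^2\le30\,\ee^{-\beta}s(y)^2\quad(y\text{ real},\ |y|\ge1)\,,\qquad
|f(z)|\ge\tfrac12\quad(z\text{ complex},\ |z|\le b)\,.
\end{equation}
The first bound follows from $4\ee^2<30$. For the second, note that $\kappa|1-\sqrt{1-z^2}|\le\kappa|z|^2\le1/4$. Hence the quotient in (\ref{filter}) differs from $1$ by at most $\ee^{1/4}-1<0.29$, while $|s(z)-1|\le\cosh\frac12-1<0.13$.

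We need the two functions
\begin{equation}
g(y)=y\,f(y)\,,\qquad v(y)=y\,f(y)^2\,.
\end{equation}
By (\ref{fbounds}) the levels outside the window have the small total weight
\begin{equation}\label{tail}
\tau:=\sum_{|y_n|>1}g(y_n)^2\le30\,{\cal N}\ee^{-\beta}\,,\qquad
{\cal N}:=\sum_{|y_n|>1}y_n^2\,s(y_n)^2\,.
\end{equation}
The number ${\cal N}$ is a smoothed count of the levels near the window.

Both $\chi=v$ and $\chi=g^2$ are rapidly decreasing and of type at most $\beta$. The Paley--Wiener theorem therefore gives
\begin{equation}\label{time}
\chi(h)=\int_{-T}^{T}\hat\chi(t)\,\ee^{-\ci(H-E_0)t/\hbar}\,\ud t\,,\qquad
\hat\chi(t)=\frac{w}{2\pi\hbar}\int\chi(y)\,\ee^{\ci ywt/\hbar}\,\ud y\,,
\end{equation}
where $\hat\chi$ is smooth and vanishes for $|t|\ge T$.

The classical meaning of (\ref{time}) is as follows. Let $\sum_\gamma A_\gamma\ee^{\ci S_\gamma/\hbar}$ be the semiclassical Green's function at energy $E_0$, a sum over trajectories with times $T_\gamma$ \cite{Gut90}. A stationary phase evaluation gives
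\begin{equation}\label{semi}
\langle q|\chi(h)|q'\rangle\approx
\ci\hbar\sum_{\gamma:\,q'\to q}\hat\chi(T_\gamma)A_\gamma\ee^{\ci S_\gamma/\hbar}
+\overline{\ci\hbar\sum_{\gamma:\,q\to q'}\hat\chi(T_\gamma)A_\gamma\ee^{\ci S_\gamma/\hbar}}\;,
\end{equation}
with the usual modification for trajectories of vanishing length. Only trajectories with $T_\gamma<T$ occur. The approximation (\ref{semi}) is not used in any of our proofs.

\section{Spectral determinants}

Choose points $q_1,\dots,q_L$ for which the vectors $\phi_i=g(h)|q_i\rangle$ are linearly independent. We define
\begin{equation}\label{det}
S_{ij}=\langle q_i|g(h)^2|q_j\rangle\,,\quad V_{ij}=\langle q_i|v(h)|q_j\rangle\,,\quad
M(z)=zV-S\,,\quad\Delta(z)=\det M(z)\,.
\end{equation}
By (\ref{time}) all these quantities are given by the propagator between the points for $|t|\le T$.

Let $\Phi:\mathbb C^L\to L^2(X)$ be the map $\Phi c=\sum_ic_i\phi_i$, let $\Pi$ be the orthogonal projector onto its range, and put $\Pi^\perp=1-\Pi$. The quality of the points is measured by the Hilbert--Schmidt norm
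\begin{equation}\label{eps}
\varepsilon=\|\Pi^\perp g(h)\|_\HS\,,\qquad\eta=\frac{16\,\varepsilon^2}{a^3}\,.
\end{equation}
We assume $\eta\le1$. In the next section we show that $\eta$ can be made exponentially small in $\beta$.

The operator $B=h^{-1}$ is compact with norm $1/a$, and $M(z)=\Phi^*(zB-1)\Phi$. Hence
\begin{equation}
\Delta(z)=\det S\;\prod_{j=1}^L(z\tilde\mu_j-1)\,,
\end{equation}
where the $\tilde\mu_j$ are the eigenvalues of $\Pi B\Pi$ on the range of $\Pi$. The zeros of $\Delta$ are thus real, and they are reciprocal Ritz values of $B$. This is Lehmann's construction \cite{Leh63}. Its advantage is that the levels next to $E_0$ become extreme eigenvalues.

For the rest of this section let $y_1\le y_2\le\dots$ be the positive levels and $\tilde y_1\le\tilde y_2\le\dots$ the positive zeros, both with multiplicity. The min-max principle gives $\tilde y_j\ge y_j$ whenever $\tilde y_j$ exists.

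For the opposite bound let $y_j\le b$, and let ${\cal Y}$ be the span of the eigenfunctions of $y_1,\dots,y_j$. On these levels $|g|\ge a/2$ by (\ref{fbounds}). Every unit vector $\psi\in{\cal Y}$ therefore satisfies
\begin{equation}
\|\Pi^\perp\psi\|^2\le\frac{4\varepsilon^2}{a^2}=\frac{\eta a}4\le\frac14\,.
\end{equation}
In particular $\Pi{\cal Y}$ has dimension $j$. Put $\xi=\Pi\psi$. Since $\langle\psi,\xi\rangle=\|\xi\|^2$, the component of $\xi$ orthogonal to ${\cal Y}$ has squared norm at most $\|\xi\|^2-\|\xi\|^4\le\frac14\eta a\|\xi\|^2$. We have $B\ge1/y_j$ on the invariant subspace ${\cal Y}$, $B\ge-1/a$ on its complement, and $1/y_j\le1/a$. It follows that
\begin{equation}
\langle\xi,B\xi\rangle\ge\left(\frac1{y_j}-\frac\eta2\right)\|\xi\|^2\,.
\end{equation}
By the min-max principle $\tilde y_j$ exists and $1/\tilde y_j\ge1/y_j-\eta/2$. As $1/y_j\ge2$, we obtain
\begin{equation}\label{levels}
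y_j\le\tilde y_j\le y_j+\eta\qquad\text{whenever}\quad y_j\le b\,.
\end{equation}
The mirror image of (\ref{levels}) holds for negative levels.

Thus every level with $|y_n|\le b$ is found, with its multiplicity and with an error of at most $w\eta$ in energy. Because $\tilde y_j\ge y_j$, every zero in $[-b,b]$ arises in this way, so there are no spurious zeros. The separation of the levels from each other plays no role.

\section{Choice of the points}

We now take $L=K$ and draw the points from the probability density proportional to $\det S$. This is known as volume sampling, and the computation of the mean residual below follows \cite{DRVW06,BW09,BBC20}. The density, like $\Delta$, is given by the propagator for $|t|\le T$.

Write $S(q_1,\dots,q_L)$ to show the dependence on the points. The Cauchy--Binet formula and the orthonormality of the $\psi_n$ give
\begin{equation}
Z_L:=\int\det S(q_1,\dots,q_L)\,\ud q_1\cdots\ud q_L=L!\,e_L\,,
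\end{equation}
where $e_L$ is the $L$-th elementary symmetric function of the numbers $g(y_n)^2$. Since $g$ does not vanish at the $K$ levels in the window, $Z_K>0$. The squared distance of a vector from a subspace is a quotient of Gram determinants, so
\begin{equation}\label{indicator}
\varepsilon^2=\int\|\Pi^\perp g(h)|q\rangle\|^2\,\ud q
=\int\frac{\det S(q_1,\dots,q_K,q)}{\det S(q_1,\dots,q_K)}\,\ud q\,.
\end{equation}
The denominator cancels against the probability density, and the mean of $\varepsilon^2$ is $Z_{K+1}/Z_K=(K+1)e_{K+1}/e_K$. Any set of $K+1$ levels contains one that lies outside the window, and hence $e_{K+1}\le\tau e_K$. With (\ref{tail}) we find
\begin{equation}\label{mean}
\mathbb E\,\varepsilon^2\le30\,(K+1)\,{\cal N}\,\ee^{-\beta}\,.
\end{equation}
By Markov's inequality the points satisfy, with probability at least $1/2$,
\begin{equation}\label{main}
\eta\le960\,\frac{(K+1)\,{\cal N}}{a^3}\,\exp\left(-\pi\frac{KT}{T_H}\right).
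\end{equation}
This is the basic estimate of this article. It holds for every $H$, $E_0$, $w$ and $T$ as in section~2, and its right-hand side contains no information about the eigenfunctions. Whether a particular choice of points is good can be tested by (\ref{indicator}).

We call the window regular if ${\cal N}=O(K)$ and $1/a=O(K)$. The first condition holds if the number of levels with $|y_n|\le R$ is $O(KR^p)$ for $R\ge1$. The second asks that $E_0$ keeps a fixed fraction of the mean spacing away from the levels. For regular windows
\begin{equation}\label{regular}
\eta=O\big(K^5\,\ee^{-\pi KT/T_H}\big)\,.
\end{equation}

If only Weyl's law is known, one can average over $E_0$. The averages of $K$ and ${\cal N}$ are $O(w\bar d)$, and the fraction of centres with $a<x$ is $O(xw\bar d)$. Hence $K$, ${\cal N}$ and $1/a$ are all $O(w\bar d)$ outside an arbitrarily small fraction of centres, with constants that depend on this fraction. Where levels cluster, $K$ is larger. This cannot be avoided, since $\Delta$ has at most $K$ zeros.

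\section{Wavefunctions, Green's functions and expectation values}

The resolvent can be split exactly as
\begin{equation}\label{split}
\frac1{z-h}=\frac{v(z)-v(h)}{v(z)\,(z-h)}+\frac{Y(z)}{v(z)}\,,\qquad Y(z)=\frac{v(h)}{z-h}\,.
\end{equation}
The first term has no poles at the levels and involves only times $|t|\le T$. This follows from (\ref{time}) and the identity
\begin{equation}
\frac{\ee^{-\ci zx}-\ee^{-\ci yx}}{z-y}=-\ci\int_0^x\ee^{-\ci z(x-x')}\,\ee^{-\ci yx'}\,\ud x'\,.
\end{equation}
Let $\tilde G(z)$ be the operator that results from (\ref{split}) if $Y$ is replaced by
\begin{equation}\label{ytilde}
\tilde Y(z)=\sum_{i,j}v(h)|q_i\rangle\,[M(z)^{-1}]_{ij}\,\langle q_j|v(h)\,.
\end{equation}

To estimate the error, let $d$ be the distance of $z\in\mathbb C$ from the set that consists of the levels $y_n$, the point $0$, and the region $|z'|\ge b$. We assume $d>0$ and $d\ge2\eta$. Put $\Lambda=zB-1$, and let $\Lambda_\Pi^{-1}$ be the inverse of $\Pi\Lambda\Pi$ on the range of $\Pi$, extended by zero. With $g=g(h)$ we have $v(h)|q_i\rangle=gB\phi_i$, and therefore
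\begin{equation}\label{yy}
Y=gB\Lambda^{-1}Bg\,,\qquad\tilde Y=gB\Lambda_\Pi^{-1}Bg\,.
\end{equation}
The operator $\Omega=\Lambda-\Lambda\Lambda_\Pi^{-1}\Lambda$ satisfies $\Pi\Omega=\Omega\Pi=0$ and $\Lambda^{-1}-\Lambda_\Pi^{-1}=\Lambda^{-1}\Omega\Lambda^{-1}$. Since $B\Lambda^{-1}=(z-h)^{-1}$ commutes with $g$, we obtain
\begin{equation}\label{quadratic}
Y-\tilde Y=(z-h)^{-1}\,g\Pi^\perp\,\Omega\,\Pi^\perp g\,(z-h)^{-1}\,.
\end{equation}
The small operator $\Pi^\perp g$ appears twice.

By section~3 every zero $\tilde y$ of $\Delta$ has distance at least $d/2$ from $z$. The eigenvalues of $\Lambda_\Pi^{-1}$ on the range of $\Pi$ are $\tilde y/(z-\tilde y)$ or $-1$, and $|z|\le1/2$. Hence $\|\Lambda_\Pi^{-1}\|\le1+1/d\le2/d$. Together with $\|\Lambda\|\le2/a$ this gives $\|\Omega\|\le10/(a^2d)$. The trace norm of (\ref{quadratic}) is then at most $10\varepsilon^2/(a^2d^3)$. Finally $|v(z)|\ge d/4$ by (\ref{fbounds}), and we arrive at
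\begin{equation}\label{greenerr}
\big\|(z-h)^{-1}-\tilde G(z)\big\|_1\le\frac{3\eta}{d^4}\,.
\end{equation}
The trace norm bounds both the $L^2$ norm of the integral kernel and the $L^1$ norm of its diagonal.

The approximation can be written in terms of a perturbed determinant. For an operator $A$ define
\begin{equation}
\Delta(z,\lambda)=\det\big[M_{ij}(z)-\lambda\langle q_i|v(h)\,A\,v(h)|q_j\rangle\big]\,.
\end{equation}
Then $\Tr(A\tilde Y)=-\partial_\lambda\Delta/\Delta$ at $\lambda=0$. The rank one perturbation $A=|q'\rangle\langle q|$ yields the Green's function
\begin{equation}\label{green}
w\,G(q,q',E)\approx\Big\langle q\Big|\frac{v(z)-v(h)}{v(z)(z-h)}\Big|q'\Big\rangle
-\frac{\partial_\lambda\Delta(z,0)}{v(z)\,\Delta(z,0)}\,,
\end{equation}
with the error (\ref{greenerr}).

Next consider a level with $|y_m|<b$ and eigenprojector $P_m$. Let $2d_m$ be its distance from the nearest of $0$, $\pm b$ and the other distinct levels, and assume $d_m\ge2\eta$. We integrate (\ref{greenerr}) over the circle of radius $d_m$ around $y_m$, on which $d\ge d_m$. This gives
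\begin{equation}\label{projerr}
\|P_m-\tilde P_m\|_1\le\frac{3\eta}{d_m^3}\,,
\end{equation}
where $\tilde P_m$ is the sum of the residues of $\tilde Y/v$ inside the circle. Degenerate levels are included, and a group of close levels can be treated in the same way with a common circle.

For a non-degenerate level the circle contains a single zero $\tilde y_m$, and
\begin{equation}\label{expect}
\langle\psi_m|A|\psi_m\rangle\approx\Tr(A\tilde P_m)
=-\frac1{v(\tilde y_m)}\,\frac{\partial_\lambda\Delta(z,\lambda)}{\partial_z\Delta(z,\lambda)}
\bigg|_{\substack{\lambda=0\\z=\tilde y_m}}\,.
\end{equation}
The error is at most $3\eta\|A\|/d_m^3$, simultaneously for all bounded operators $A$. With $A=|q'\rangle\langle q|$ the right-hand side is the kernel of $\tilde P_m$, the approximation to $\psi_m(q)\overline{\psi_m(q')}$. Evaluating the residue in (\ref{yy}) shows that $\tilde P_m=|\tilde\psi_m\rangle\langle\tilde\psi_m|$, where
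\begin{equation}\label{wave}
\tilde\psi_m(q)=\frac1{f(\tilde y_m)}\sum_{i=1}^Lc_i\,\langle q|v(h)|q_i\rangle\,,\qquad
M(\tilde y_m)\,c=0\,,\quad c^*Sc=1\,.
\end{equation}
The wavefunction, including its phase, is thus a superposition of waves emitted from the points $q_i$ at times $|t|\le T$. Transition probabilities $|\langle\psi_n|A|\psi_m\rangle|^2=\Tr(P_mA^*P_nA)$ are also controlled by (\ref{projerr}).

Let us compare with \cite{Sie07}. Equations (\ref{green}) and (\ref{expect}) keep the structure of the formulas there, which are quotients of derivatives of a perturbed determinant. The cut-off is now free. Take $T=\delta\,T_H$, a regular window, and $d$ and $d_m$ at least of the order of the mean spacing $2/K$. By (\ref{regular}) the errors of the levels in units of the mean spacing, of the projectors, and of the Green's function are
\begin{equation}\label{summary}
O(K^6\ee^{-\pi\delta K})\,,\qquad O(K^8\ee^{-\pi\delta K})\,,\qquad O(K^9\ee^{-\pi\delta K})\,.
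\end{equation}
An accuracy $\epsilon$ therefore needs $K=O\big(\delta^{-1}\log(1/\delta\epsilon)\big)$ points, independently of $\hbar$, the dimension and the type of dynamics. In addition, the approximation to $|\psi_m(q)|^2$ is never negative. No self-adjoint extension is involved, so there is no restriction to $D\le3$.

\section{Classical trajectories}

A semiclassical evaluation introduces errors into the matrices. Suppose that $S'$ and $V'$ are Hermitian and differ from $S$ and $V$ by at most $\rho/4$ in operator norm. We then use
\begin{equation}\label{mrho}
M(z)=zV'-S'-\rho\,.
\end{equation}
It is shown in appendix~\ref{app_a} that (\ref{levels}), (\ref{greenerr}) and (\ref{projerr}) remain valid, even for linearly dependent $\phi_i$, if $\varepsilon^2$ is replaced by
\begin{equation}\label{epsrho}
\varepsilon_\rho^2=\|g(h)-\Phi C\|_\HS^2+2\rho\,\|C\|_\HS^2\,.
\end{equation}
Here $C:L^2(X)\to\mathbb C^L$ is arbitrary. For the points of section~4 this adds at most $2\rho K\,\Vol(X)$ to the mean (\ref{mean}). Errors in the input are thus amplified only by powers of $K$ in the situation of (\ref{summary}).

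We now give a case in which the classical input is under complete control. Let $X$ be a closed smooth Riemannian manifold of dimension $D\ge2$, with any geodesic flow. Put $H=\sqrt{-\nabla^2}$ and $\hbar=1$, and fix $T$ below the injectivity radius. We use three known results.
\begin{itemize}
\item The local Weyl law \cite{Hor68} implies $\sum_{k\le E_n\le k+1}|\psi_n(q)|^2=O((1+k)^{D-1})$, uniformly in $q$.
\item For every $m$ the kernel of $\cos(tH)$ differs from finitely many terms of Hadamard's parametrix by a $C^m$ function on $[-T,T]\times X\times X$ \cite{Sog14}. These terms are obtained from transport equations along the geodesic from $q'$ to $q$, and they vanish if its length exceeds $|t|$.
\item Suppose a sum of independent positive semidefinite $K\times K$ matrices, each of norm at most $R$, has mean $\mu$ times the identity. Then its smallest eigenvalue is below $\mu/2$ with probability at most $K\ee^{-\mu/8R}$ \cite{Tro12}.
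\end{itemize}

Let $\alpha>0$ be the desired order, $k$ a large wavenumber, and $\alpha'$ a large constant. We take $\beta=\alpha'\log k$, $w=\beta/T$ and $\rho=k^{-\alpha'}$. Then $bw\to\infty$, so the interval $|z|<b$ covers the energies $[k-2,k+2]$ for any $E_0\in[k-1,k+1]$. We choose $E_0$ uniformly in $[k-1,k+1]$. Apart from a probability $O(k^{-\alpha-1})$ we then have $a\ge k^{-\alpha-D}/w$.

This time the points are independent and uniformly distributed, and their number is $L=\lceil c_0k^{D-1}\log^2k\rceil$. The argument for them is the one used in least squares sampling \cite{CDL13,KU21}. Let $P$ project onto the window and put $\Xi c=\sum_ic_iP|q_i\rangle$. The matrices $P|q_i\rangle\langle q_i|P$ have mean $P/\Vol(X)$ and norm $O(wk^{D-1})$. For large $c_0$ it follows that
\begin{equation}
\Xi\,\Xi^*\ge\frac L{2\,\Vol(X)}\,P\,,
\end{equation}
apart from a probability $O(k^{-\alpha-1})$. Take $C=\Xi^*(\Xi\Xi^*)^{-1}P$. Then $\|C\|^2=O(1/L)$, $\|C\|_\HS^2=O(K/L)=O(1)$, and
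\begin{equation}
g(h)-\Phi C=(1-P)\,g(h)-(1-P)\,\Phi C\,.
\end{equation}
By (\ref{fbounds}) and the local Weyl law, $\|(1-P)g(h)|q\rangle\|^2=O(k^{D-\alpha'})$ uniformly in $q$. Hence $\varepsilon_\rho^2=O(k^{D-\alpha'})$.

It remains to insert the parametrix. From (\ref{time}) we have
\begin{equation}\label{cosine}
\chi(h)+\chi\Big(\frac{-H-E_0}w\Big)=2\int_{-T}^T\hat\chi(t)\,\ee^{\ci E_0t}\cos(tH)\,\ud t\,.
\end{equation}
The second term on the left has a kernel of size $O(k^{-\infty})$, because $s$ decreases rapidly. The derivatives of $\hat\chi$ up to order $m$ are $O(w^{m+1})$. After $m$ integrations by parts, the remainder of the parametrix contributes $O(k^{-m}w^{m+1})$. For large $m$ the resulting matrices, made Hermitian, are within $\rho/4$ of $S$ and $V$. By the last estimate in appendix~\ref{app_a}, the vectors $v(h)|q_i\rangle$ in (\ref{ytilde}) can be replaced in the same way.

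We apply (\ref{levels}), and (\ref{greenerr}) on circles of radius $k^{-\alpha-D}/2w$. All losses are fixed powers of $k$, and they are absorbed by choosing $\alpha'$ large. The conclusion is the following.

\emph{For large $k$, with probability at least $1-k^{-\alpha}$, the determinant built from the geodesics between $O(k^{D-1}\log^2k)$ random points gives all levels in $[k-1,k+1]$, with multiplicity and with error at most $k^{-\alpha}$. For each of these levels whose distance from the other distinct levels is at least $k^{-\alpha}$, the eigenprojector is obtained with error at most $k^{-\alpha}$ in trace norm.}

The determinant contains $O(k^{2D-2}\log^4k)$ geodesics, all of length at most $T$. Up to logarithms its order is that of Bogomolny's transfer operator \cite{Bog92}, but no surface of section is needed.

On a compact hyperbolic manifold the method of images makes the right-hand side of (\ref{cosine}) an exact sum over the geodesics of length at most $T$, for every $T$. The cut-off $T=\delta\,T_H$ can then be used with classical input as well. The determinant contains $O(K^2\ee^{(D-1)\delta T_H})$ geodesics, whereas the cut-off $T_H/2$ leads to the growth $\ee^{(D-1)T_H/2}$.

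\section{Optimality of the exponent}

We consider $N$ rings of unit length that are joined at one vertex. The Hamiltonian is $H=-\ci\,\ud/\ud x$ on $L^2((0,1);\mathbb C^N)$, with $\hbar=1$ and the boundary condition $\psi(0)=U\psi(1)$, where
\begin{equation}
U=\Theta\,(1-2rr^{\mathsf T})\,,\qquad\Theta=\mathrm{diag}(\ee^{-\ci\theta_j})\,,\qquad\theta_j=\frac{(2j+1)\pi}N\,.
\end{equation}
The unit vector $r$ has components $r_j=\sqrt{p_j}>0$. The propagator from position $x'$ on ring $j'$ to position $x$ on ring $j$ is $\sum_l(U^l)_{jj'}\,\delta(t-l-x+x')$. The levels are the zeros of
\begin{equation}
F(E)=\sum_jp_j\cot\frac{E-\theta_j}2\,,
\end{equation}
and there is one between any two consecutive poles.

Our reference system has $p_j=1/N$, so that $F(E)=-\tan(NE/2)$. Its levels are equally spaced and $T_H=N$. The normalized eigenfunction at $E=0$ is constant on each ring, with the values
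\begin{equation}\label{ringwave}
\psi_j=\frac1N\Big(1+\ci\cot\frac{\theta_j}2\Big)\,.
\end{equation}
We consider the limit $T/N\to0$, $K/N\to0$ and $\beta=\pi KT/N\to\infty$. Let $K$ arbitrary points be given, let $Q$ be the set of rings that contain them, and put $n=\lfloor T\rfloor+1$. Only powers $U^l$ with $|l|\le n$ occur for $|t|\le T$. All $o(1)$ terms below are uniform in the choice of the points.

Let $\omega$ be any real trigonometric polynomial of degree at most $n$, and put $J=\lceil N/K\rceil$. The function
\begin{equation}
W(\theta)=\Big[\cot\frac\theta2-\omega(\theta)\Big]\,\frac{\sin(J\theta/2)}J
\end{equation}
is real with $W(0)=1$. Furthermore $\ee^{\ci\nu\theta/2}W(\theta)$ is a polynomial in $\ee^{\ci\theta}$ of degree at most $\nu=2n+J=2T(1+o(1))$. The inequality (\ref{remez}) of appendix~\ref{app_b} gives $\max_{j\notin Q}|W(\theta_j)|\ge\ee^{-(1+o(1))\beta}$, and hence
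\begin{equation}\label{key}
\max_{j\notin Q}\Big|\cot\frac{\theta_j}2-\omega(\theta_j)\Big|\ge\frac NK\,\ee^{-(1+o(1))\beta}\,.
\end{equation}

The first consequence concerns wavefunctions. Let $\tilde\psi=\sum_i\int_{-T}^Tc_i(t)\,\ee^{-\ci Ht}|q_i\rangle\,\ud t$ be any superposition of waves emitted from the points, with $c_i\in L^2(-T,T)$. Expanding the powers of $U$ shows that $U^l$ maps the $j'$-th basis vector to a multiple of itself plus a combination of the vectors $\Theta^ir$ with $|i|\le|l|$. At each $x$ the components of $\tilde\psi$ on the rings $j\notin Q$ are therefore the values at $\theta_j$ of a trigonometric polynomial of degree at most $n$. We compare imaginary parts with (\ref{ringwave}), apply (\ref{key}), and integrate over $x$. The result is
\begin{equation}\label{lower}
\|\psi-\tilde\psi\|\ge\frac1K\exp\left(-(1+o(1))\,\pi\frac{KT}{T_H}\right).
\end{equation}

On the other hand, the window of this system with $K$ levels and $E_0$ at distance $\pi/2N$ from $0$ is regular. By (\ref{projerr}) and (\ref{wave}) there are points for which $\tilde P_m\psi$ is a superposition of this kind with error $O(K^8\ee^{-\beta})$. If $\log K=o(\beta)$, the least possible error is thus $\exp(-(1+o(1))\pi KT/T_H)$. \emph{The constant $\pi$ in (\ref{intro}) is optimal.}

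The second consequence is that nonlinear processing of the data does not help either. Take weights $p_j=(1+\sigma_j)/N$ with real $\sigma_j$ such that
\begin{equation}\label{sigma}
|\sigma_j|\le\tfrac12\,,\qquad\sigma_j=0\quad(j\in Q)\,,\qquad\sum_j\sigma_j\ee^{\ci l\theta_j}=0\quad(|l|\le n)\,.
\end{equation}
For $|l|\le n$ and $j,j'\in Q$, the numbers $(U^l)_{jj'}$ and $\Tr\,U^l$ depend on $r$ only through $r_j$, $r_{j'}$ and the moments $r^{\mathsf T}\Theta^ir$ with $|i|\le n$. None of these changes. So the propagator between the points and the trace of the propagator are unchanged for $|t|\le T$.

Now $F(0)=-N^{-1}\sum_j\sigma_j\cot(\theta_j/2)$. By the duality of $\ell^1$ and $\ell^\infty$, the maximum of $|F(0)|$ under (\ref{sigma}) is
\begin{equation}
\frac1{2N}\min_\omega\sum_{j\notin Q}\Big|\cot\frac{\theta_j}2-\omega(\theta_j)\Big|\ge\frac1{2K}\,\ee^{-(1+o(1))\beta}\,.
\end{equation}
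For $|E|\le\pi/2N$ we have $|F'(E)|\le\frac32\cdot\frac N2\sec^2(NE/2)\le\frac32N$. The level at $E=0$ therefore moves by at least $\min(1/4,|F(0)|/3\pi)$ mean spacings. Hence for any $K$ points there is a second system with the same trajectory sums and the same periodic orbit sums up to time $T$, in which this level is displaced by at least $K^{-1}\ee^{-(1+o(1))\beta}$ mean spacings.

\section{Discussion}

The main results are the estimate (\ref{main}), the formulas (\ref{green}), (\ref{expect}) and (\ref{wave}) with their error bounds, and the lower bound (\ref{lower}). They show that the cut-off $T_H/2$ can be lowered at will if the propagation between several points is used, and they give the optimal rate at which time can be traded for points. Since the classical dynamics does not enter, they also provide determinant formulas for the integrable and mixed systems left open in \cite{Sie07}.

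If $\Delta$ were expanded, it would consist of products of $K$ trajectories with total time up to $KT$, which still exceeds $T_H$. The gain is that each single trajectory is short, and that the determinant can be evaluated without expanding it.

The results have some limitations. For general $T$ the input is the exact truncated propagator. Section~6 justifies classical input for bounded times on all closed manifolds and for all times on hyperbolic ones, but we have not shown that the leading approximation (\ref{semi}) is accurate enough at times $\delta\,T_H$ in general. The points of section~4 depend on the window, and finding them requires the truncated propagator at other trial points. The powers of $K$ in (\ref{summary}) have not been optimized, and we have made no numerical tests.

Finally, (\ref{lower}) describes the worst case. In a chaotic system one can expect each point to supply several independent amplitudes, and the error may then fall faster once $KT$ exceeds $T_H$. It would be interesting to prove this for a specific chaotic Hamiltonian.

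\appendix

\section{Errors in the matrix elements}\label{app_a}

The matrix (\ref{mrho}) is the exact matrix of a slightly larger system. Put $R=S'+\rho-S$, so that $3\rho/4\le R\le5\rho/4$. On $L^2(X)\oplus\mathbb C^L$ define
\begin{equation}
\hat B=B\oplus R^{-1/2}(V'-V)R^{-1/2}\,,\qquad\hat\Phi c=\Phi c\oplus R^{1/2}c\,,\qquad\hat g=g(h)\oplus0\,.
\end{equation}
Then $\hat\Phi$ is injective, $\hat\Phi^*(z\hat B-1)\hat\Phi=zV'-S'-\rho$, and $\hat g\hat B\hat\Phi=gB\Phi\oplus0$.

The added eigenvalues of $\hat B$ have modulus at most $1/3$. They correspond to levels with $|y|\ge3$ and do not affect $a$, $d$ or $d_m$. The arguments of sections 3 and 5 use only that $g$ commutes with $B$ and that $|g|\ge a/2$ on the levels in $[-b,b]$, so they apply to $\hat B$, $\hat\Phi$ and $\hat g$. The new residual satisfies
\begin{equation}
\|\hat\Pi^\perp\hat g\|_\HS^2\le\|g(h)-\Phi C\|_\HS^2+\|R^{1/2}C\|_\HS^2\le\varepsilon_\rho^2\,,
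\end{equation}
which proves the statement made with (\ref{epsrho}).

For the points of section~4 choose $C$ with $\Phi C=\Pi g(h)$. Write $\Pi g(h)|q\rangle=\sum_ic_i(q)\phi_i$, so that $\|C\|_\HS^2=\sum_i\int|c_i(q)|^2\,\ud q$. A projection cannot increase a Gram determinant. Hence $|c_i(q)|^2\det S$ is at most the determinant in which $q_i$ is replaced by $q$. Integration over $q$ and all points gives $\mathbb E\|C\|_\HS^2\le K\,\Vol(X)$.

Finally, $\hat\Phi^*\hat\Phi\ge3\rho/4$ and $\|\Lambda_\Pi^{-1}\|\le2/d$ imply $\|M(z)^{-1}\|\le3/(\rho d)$. Suppose the vectors $v(h)|q_i\rangle$ have total squared norm $\mu^2$ and are known up to a total squared error $\sigma^2$. Then $\tilde Y$ changes by at most $3\sigma(\sigma+2\mu)/(\rho d)$ in trace norm.

\section{A discrete Remez inequality}\label{app_b}

Tikhonov and Yuditskii \cite{TY20} proved the following. If a polynomial of degree at most $\nu$ is bounded by $1$ on a subset of the unit circle of measure at least $2\pi-4x$, where $0<x<\pi/2$, then it is bounded on the whole circle by $\mathfrak T_\nu(\sec x)$. Here $\mathfrak T_\nu$ is the Chebyshev polynomial, and $\mathfrak T_\nu(\sec x)\le\ee^{\nu\tan x}$.

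We need a version for the $N$ equally spaced nodes $\theta_j$. Let $W$ be real, let $\ee^{\ci\nu\theta/2}W(\theta)$ be a polynomial of degree at most $\nu$ in $\ee^{\ci\theta}$, and put $W_*=\max|W|$. Suppose that $|W(\theta_j)|\le\delta_0$ except at $K$ or fewer exceptional nodes. We consider the limit $\nu/N\to0$, $K/N\to0$ and $\nu K/N\to\infty$.

Fix an integer $\ell\ge2$, and let $m\ge1$ be an integer with $\ell m\le N$. Call the interval $[\theta_j,\theta_{j+1}]$ good if at least $m$ of the nodes $\theta_j,\dots,\theta_{j+\ell m-1}$ are not exceptional. A bad interval has more than $(\ell-1)m$ exceptional nodes in its block, and each node lies in $\ell m$ blocks. Hence there are at most $K\ell/(\ell-1)$ bad intervals. Their total length is at most $4x$, where
\begin{equation}
x=\frac{\ell}{\ell-1}\,\frac{\pi K}{2N}\,.
\end{equation}

On a good interval we interpolate $W$ at $m$ non-exceptional nodes of the block. They all lie within $\ell m$ node spacings of $\theta$. The moduli of the Lagrange polynomials therefore add up to at most
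\begin{equation}
\sum_{i=1}^m\frac{(\ell m)^{m-1}}{(i-1)!\,(m-i)!}=\frac{(2\ell m)^{m-1}}{(m-1)!}\le(2\ee\ell)^m\,.
\end{equation}
Bernstein's inequality gives $|W^{(m)}|\le(\nu/2)^mW_*$, so the interpolation error is at most $(\ee\pi\ell\nu/N)^mW_*$. With $\Gamma=\nu\tan x$, the inequality of \cite{TY20} yields
\begin{equation}
W_*\le\ee^\Gamma\Big[(2\ee\ell)^m\delta_0+\Big(\frac{\ee\pi\ell\nu}N\Big)^mW_*\Big]\,.
\end{equation}
We choose $m=\lceil(\Gamma+1)/\log(N/\ee\pi\ell\nu)\rceil$. Then $m=o(\Gamma)$ and $\Gamma=o(N)$, so $\ell m\le N$ holds in the limit. The second term on the right contributes at most $W_*/\ee$, and hence $W_*\le2\delta_0\,\ee^{(1+o(1))\Gamma}$. Since $\ell$ is arbitrary, we conclude that
\begin{equation}\label{remez}
\max|W|\le\delta_0\exp\left((1+o(1))\,\frac{\pi\nu K}{2N}\right).
\end{equation}

\begin{thebibliography}{99}
\bibitem{BK90} M.~V.~Berry and J.~P.~Keating, J. Phys. A {\bf 23} (1990) 4839.
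\bibitem{BK92} M.~V.~Berry and J.~P.~Keating, Proc. R. Soc. Lond. A {\bf 437} (1992) 151.
\bibitem{AF93} O.~Agam and S.~Fishman, J. Phys. A {\bf 26} (1993) 2113.
\bibitem{FGP96} S.~Fishman, B.~Georgeot and R.~E.~Prange, J. Phys. A {\bf 29} (1996) 919.
\bibitem{Sie07} M.~Sieber, Nonlinearity {\bf 20} (2007) 2721; arXiv:0706.3899.
\bibitem{Bog92} E.~B.~Bogomolny, Nonlinearity {\bf 5} (1992) 805.
\bibitem{DS92} E.~Doron and U.~Smilansky, Nonlinearity {\bf 5} (1992) 1055.
\bibitem{Ver00} E.~G.~Vergini, J. Phys. A {\bf 33} (2000) 4709.
\bibitem{WN95} M.~R.~Wall and D.~Neuhauser, J. Chem. Phys. {\bf 102} (1995) 8011.
\bibitem{NNKM97} E.~Narevicius, D.~Neuhauser, H.~J.~Korsch and N.~Moiseyev, Chem. Phys. Lett. {\bf 276} (1997) 250.
\bibitem{MWMW99} J.~Main, K.~Weibert, V.~A.~Mandelshtam and G.~Wunner, Phys. Rev. E {\bf 60} (1999) 1639; arXiv:chao-dyn/9804025.
\bibitem{Kap05} L.~Kaplan, Phys. Rev. E {\bf 71} (2005) 056212; arXiv:nlin/0503058.
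\bibitem{SCR25} T.~Stroschein, D.~Castaldo and M.~Reiher, arXiv:2507.15148.
\bibitem{ZD26} L.~Zhang and Z.~Ding, arXiv:2610.20482.
\bibitem{Dol46} C.~L.~Dolph, Proc. IRE {\bf 34} (1946) 335.
\bibitem{Gut90} M.~C.~Gutzwiller, {\it Chaos in Classical and Quantum Mechanics} (Springer, New York, 1990).
\bibitem{Leh63} N.~J.~Lehmann, Numer. Math. {\bf 5} (1963) 246.
\bibitem{DRVW06} A.~Deshpande, L.~Rademacher, S.~Vempala and G.~Wang, Theory Comput. {\bf 2} (2006) 225.
\bibitem{BW09} M.-A.~Belabbas and P.~J.~Wolfe, Proc. Natl. Acad. Sci. USA {\bf 106} (2009) 369.
\bibitem{BBC20} A.~Belhadji, R.~Bardenet and P.~Chainais, arXiv:2002.09677.
\bibitem{Hor68} L.~H\"ormander, Acta Math. {\bf 121} (1968) 193.
\bibitem{Sog14} C.~D.~Sogge, {\it Hangzhou Lectures on Eigenfunctions of the Laplacian} (Princeton University Press, 2014), chapters 2 and 3.
\bibitem{Tro12} J.~A.~Tropp, Found. Comput. Math. {\bf 12} (2012) 389, Theorem 1.1.
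\bibitem{CDL13} A.~Cohen, M.~A.~Davenport and D.~Leviatan, Found. Comput. Math. {\bf 13} (2013) 819.
\bibitem{KU21} D.~Krieg and M.~Ullrich, Found. Comput. Math. {\bf 21} (2021) 1141.
\bibitem{TY20} S.~Tikhonov and P.~Yuditskii, Constr. Approx. {\bf 52} (2020) 233; arXiv:1809.09726.
\end{thebibliography}

\end{document}
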